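\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Variation diminution via alternating subsequences]{Sign regularity and variation diminution: short proofs via alternating subsequences}
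\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending classical results of Schoenberg, Motzkin, and Gantmacher--Krein, Choudhury and Yadav proved that a real matrix of any size is strictly sign regular if and only if it diminishes variation in the strong sense. They also characterized the strictly sign regular and the sign regular matrices of a prescribed sign pattern, and gave single-vector tests for both classes.

We give short, self-contained proofs of all three theorems. Variation diminution and its equality case, for both classes, follow from one reduction to Cramer's rule. Strict sign regularity follows from variation diminution by one connectedness argument. No density theorem is needed, and the Fekete--Karlin criterion on contiguous minors is deduced along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $m,n\geq k\geq 1$ be integers and let $\epsilon=(\epsilon_1,\epsilon_2,\ldots)$ be a sequence of signs $\pm1$, with $\epsilon_0:=1$. A matrix $A\in\R^{m\times n}$ is SSR$_k(\epsilon)$ if, for each $r\leq k$, its $r\times r$ minors are non-zero and of sign $\epsilon_r$. It is SR$_k(\epsilon)$ if each of these minors is zero or of sign $\epsilon_r$. We omit the subscript when $k=\min\{m,n\}$, and call $A$ \textit{strictly sign regular} (SSR), or \textit{sign regular} (SR), if it is SSR$(\epsilon)$, or SR$(\epsilon)$, for some $\epsilon$. The choice $\epsilon=(1,1,\ldots)$ gives the totally positive and the totally non-negative matrices. For the theory and its many applications, see \cite{Ando87,GK50,K68,pinkus}.

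Multiplication by such a matrix does not increase the number of sign changes of a vector. The study of this \textit{variation diminishing} (VD) property goes back to Fekete--P\'olya \cite{FP12}. Schoenberg \cite{S30} established it for SR matrices in 1930, and Motzkin \cite{Mot36} studied the converse, in which the rank plays a role. Gantmacher--Krein \cite{GK50} showed that a strong form of it characterizes SSR matrices when $m>n$. Brown--Johnstone--MacGibbon \cite{BJM81} characterized total positivity by adding a rule for the case of equality, and Choudhury \cite{C22,C23} introduced single-vector tests. Choudhury--Yadav \cite{CY} then treated all sizes and all sign patterns. The purpose of this note is to simplify the proofs of their three main theorems, for which we need some notation.

\begin{defn}\label{defs}
Let $\by\in\R^m$ and $A\in\R^{m\times n}$.
\begin{enumerate}
\item $S^-(\by)$ counts the sign changes among the non-zero entries of $\by$, with $S^-(\zero):=0$. If $\by\neq\zero$, then $\lambda^-(\by)$ is the sign of its first non-zero entry.
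\item A \textit{completion} of $\by$ is obtained by replacing each zero entry by $1$ or $-1$. If $\by\neq\zero$, then $S^+(\by)$ is the largest number of sign changes in a completion, and $\lambda^+(\by)$ is the first sign of a completion attaining it. This sign is unique, as the initial zeros must be filled so as to alternate up to the first non-zero entry. As in \cite{CY}, $S^+(\zero):=m$.
\item $A[I,J]$ is the submatrix with rows $I$ and columns $J$. It is \textit{contiguous} if $I$ and $J$ are intervals. For a square matrix $B$, we write $B^{ij}$ for the minor omitting row $i$ and column $j$, and $\adj(B)$ for the adjugate. The empty minor is $1$.
\item For either choice of superscript, $A$ \textit{satisfies} VD$^\pm(\epsilon)$ \textit{at} $\bx\in\R^n$ if $S^\pm(A\bx)\leq S^-(\bx)$ and
\[
A\bx\neq\zero,\ \ S^\pm(A\bx)=S^-(\bx)=r
\quad\implies\quad
\lambda^\pm(A\bx)=\epsilon_r\epsilon_{r+1}\lambda^-(\bx).
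\]
\end{enumerate}
\end{defn}

In the last implication $r<\min\{m,n\}$ holds automatically. In \cite{CY} the same rule is also stated for the last signs. That is an equivalent condition, because the last sign of a sequence with $r$ sign changes is $(-1)^r$ times the first. We can now state the theorems.

\begin{utheorem}[\cite{CY}]\label{A}
A matrix $A\in\R^{m\times n}$ is SSR if and only if $S^+(A\bx)\leq S^-(\bx)$ for every non-zero $\bx\in\R^n$.
\end{utheorem}

The other two theorems prescribe the sign pattern. In part (3) of each, one vector $\bv$ is fixed for each submatrix, and any choice of the stated form is allowed.

\begin{utheorem}[\cite{CY}]\label{B}
For $A\in\R^{m\times n}$ and a sign pattern $\epsilon$, the following are equivalent.
\begin{enumerate}
\item $A$ is SSR$(\epsilon)$.
\item $A$ satisfies VD$^+(\epsilon)$ at every non-zero $\bx\in\R^n$.
\item For all $k\leq\min\{m,n\}$, each contiguous $k\times k$ submatrix $B$ of $A$ satisfies VD$^+(\epsilon)$ at $\adj(B)\bv$, where $\bv=(\alpha_1,-\alpha_2,\ldots,(-1)^{k-1}\alpha_k)^T\neq\zero$ and all $\alpha_i\geq0$.
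\end{enumerate}
\end{utheorem}

\begin{utheorem}[\cite{CY}]\label{C}
For $A\in\R^{m\times n}$ and a sign pattern $\epsilon$, the following are equivalent.
\begin{enumerate}
\item $A$ is SR$(\epsilon)$.
\item $A$ satisfies VD$^-(\epsilon)$ at every $\bx\in\R^n$.
\item For all $k\leq\min\{m,n\}$, each $k\times k$ submatrix $B$ of $A$ satisfies VD$^-(\epsilon)$ at $\adj(B)\bv$, where $\bv=(\alpha_1,-\alpha_2,\ldots,(-1)^{k-1}\alpha_k)^T$ and all $\alpha_i>0$.
\end{enumerate}
\end{utheorem}

The proofs in \cite{CY} follow the classical route of \cite{GK50,K68,pinkus}. We shorten it in three places.

First, that route proves the VD inequality for SSR matrices by merging blocks of columns, computing the minors of the merged matrix, and expanding a bordered determinant. A second computation settles the equality case. The SR case then requires the density of SSR matrices among SR matrices, which rests on the total positivity of the Gaussian kernel, and a lemma on limits of sign changes. Proposition~\ref{lift} replaces all of this. It treats SR matrices directly, and passes to SSR matrices using only the fact that they form an open set.

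Second, the proof in \cite{CY} that VD implies SSR is an induction with separate arguments for the non-vanishing of minors, for the entries, for a change of rows, and for a change of columns. Here these become the single observation that one determinant has no zero on a connected set. There is no induction, and no determinant is expanded.

Third, the Fekete--Karlin criterion, which is quoted in \cite{CY}, follows from Proposition~\ref{lift} by a parity count. Thus we assume no result from the theory of total positivity.

Several of our tools are borrowed. The reduction of supports in Proposition~\ref{lift} is the standard proof of Carath\'eodory's theorem on convex cones. Choudhury \cite[Section~2]{C22} applied it to totally non-negative matrices in a linear complementarity problem. The link between alternating vectors in the range of an SR matrix and checkerboard inverses is the theme of de Boor--Friedland--Pinkus \cite{BFP82}. Comparing minors by mixing two columns is also a known device; see \cite[Section~5]{Ando87} and \cite[Theorem~1]{BSZM}. There the rows are handled by a separate determinantal theorem, whereas we deform rows and columns alike. Versions of Theorem~\ref{A} for minors of a single order appear in \cite{BSZM,GRT}. Finally, Lemma~\ref{cramer} and its use in the implications $(3)\Rightarrow(1)$ are taken from \cite{C22,CY}; we include the short proofs.

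\section{The Proofs}

We work with alternating subsequences rather than with numbers of sign changes. Put $\bd_k:=(1,-1,\ldots,(-1)^{k-1})^T$ and let $\sigma=\pm1$. A vector $\by$ \textit{contains} $\sigma\bd_k$ if there are indices $i_1<\cdots<i_k$ with
\[
\sigma(-1)^{l-1}y_{i_l}>0\qquad(l=1,\ldots,k).
\]
It \textit{weakly contains} $\sigma\bd_k$ if this holds with $\geq$ in place of $>$.

\begin{lemma}\label{count}
Let $1\leq k\leq m$. A non-zero $\by\in\R^m$ contains $\sigma\bd_k$ if and only if either $S^-(\by)\geq k$, or $S^-(\by)=k-1$ and $\lambda^-(\by)=\sigma$. The same holds for weak containment, with $S^+$ and $\lambda^+$. Consequently, any $\by\in\R^m$ contains (respectively, weakly contains) both of $\pm\bd_k$ if and only if $S^-(\by)\geq k$ (respectively, $S^+(\by)\geq k$).
\end{lemma}

\begin{proof}
The non-zero entries of $\by\neq\zero$ form $S^-(\by)+1$ runs of constant sign, and an alternating subsequence takes at most one entry from each run. This gives the first assertion. For the second, apply the first to the completions of $\by$. The last assertion follows if $\by\neq\zero$, and holds for $\by=\zero$ by our conventions.
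\end{proof}

\begin{lemma}\label{cramer}
Let $B$ be a $k\times k$ matrix with all $\epsilon_{k-1}B^{ij}\geq0$, and let $\bv=(\alpha_1,-\alpha_2,\ldots,(-1)^{k-1}\alpha_k)^T\neq\zero$ with all $\alpha_i\geq0$. Suppose either that $B$ is invertible and all $\alpha_i>0$, or that all $B^{ij}\neq0$. Then the entries of $\adj(B)\bv$ are non-zero and have the signs of $\epsilon_{k-1}\bd_k$.
\end{lemma}

\begin{proof}
The $j$th entry is $\epsilon_{k-1}(-1)^{j-1}\sum_i\alpha_i|B^{ij}|$. The sum is positive in both cases, since the adjugate of an invertible matrix has no zero row.
\end{proof}

The key step is that every alternating subsequence of $A\bx$ comes from one of $\bx$.

\begin{prop}\label{lift}
Let $A\in\R^{m\times n}$, $1\leq k\leq\min\{m,n\}$, and $\zero\neq\bx\in\R^n$. Suppose that
\begin{enumerate}
\item[(a)] $A$ is SR$_k(\epsilon)$ and $A\bx$ contains $\sigma\bd_k$; or
\item[(b)] $A$ is SSR$_k(\epsilon)$ and $A\bx$ weakly contains $\sigma\bd_k$.
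\end{enumerate}
Then $\bx$ contains $\epsilon_{k-1}\epsilon_k\sigma\bd_k$.
\end{prop}

\begin{proof}
Replacing $\bx$ by $\sigma\bx$, we may take $\sigma=1$. Let $I$ be a set of $k$ positions at which $A\bx$ (weakly) contains $\bd_k$.

(a) We use induction on $k$. Let $J:=\supp\bx$. If the columns of $A[I,J]$ are dependent, choose $\bu\neq\zero$ supported in $J$ with $(A\bu)_I=\zero$. Replace $\bx$ by $\bx+t\bu$, where $t$ is a real number of least absolute value for which some coordinate in $J$ vanishes. This preserves $(A\bx)_I$, shrinks the support, and reverses no sign, so it suffices to treat the new vector. By repeating the step, we may assume that $B:=A[I,J]$ has independent columns. In particular, $|J|\leq k$.

We also have $|J|\geq k$. For $k=1$ this holds because $(A\bx)_I\neq\zero$. For $k>1$, the vector $A\bx$ contains both of $\pm\bd_{k-1}$. By induction so does $\bx$, which therefore has at least $k$ non-zero entries.

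Thus $B$ is square and invertible, and $\det B$ has sign $\epsilon_k$. By Lemma~\ref{cramer},
\[
\bx_J=(\det B)^{-1}\adj(B)\,(A\bx)_I
\]
has the signs of $\epsilon_{k-1}\epsilon_k\bd_k$.

(b) Choose $\bw\in\R^m$ with $\bw_I=\bd_k$. For small $\delta>0$ the matrix $A':=A+\delta\bw\bx^T$ is still SSR$_k(\epsilon)$, and $A'\bx=A\bx+\delta\|\bx\|^2\bw$ contains $\bd_k$. Apply (a) to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $A$ be SSR, let $\bx\neq\zero$, and put $k:=S^-(\bx)+1\leq n$. If $S^+(A\bx)\geq k$, then $k\leq m$ and $A\bx$ weakly contains both of $\pm\bd_k$. By Proposition~\ref{lift}, $\bx$ contains both, so $S^-(\bx)\geq k$. This is false, and hence $S^+(A\bx)\leq S^-(\bx)$.

Conversely, assume this inequality for all $\bx\neq\zero$, and fix $k\leq\min\{m,n\}$. Let $\mathcal{P}_n$ be the set of $n\times k$ matrices with non-negative entries whose columns $\bp^1,\ldots,\bp^k$ are non-zero and satisfy
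\[
\max\supp\bp^l<\min\supp\bp^{l+1}\qquad(1\leq l<k).
\]
This set is path connected. Indeed, move $\bp^1$ along a segment to the standard basis vector $\be^1$, then $\bp^2$ to $\be^2$, and so on; the supports stay in order because $\min\supp\bp^l\geq l$. Every $k\times k$ minor of $A$ is a value of the continuous function
\[
\mathcal{P}_m\times\mathcal{P}_n\to\R,\qquad (Q,P)\mapsto\det(Q^TAP),
\]
obtained by taking standard basis vectors as the columns of $Q$ and $P$. So it suffices to show that this function has no zero.

Suppose $Q^TAP\bz=\zero$ with $\bz\neq\zero$. Then $\bx:=P\bz$ is non-zero and $S^-(\bx)=S^-(\bz)<k$. Each column of $Q$ is orthogonal to $A\bx$, so on the support of that column $A\bx$ has an entry $\geq0$ and an entry $\leq0$ (possibly the same one). Selecting one entry from each of the $k$ supports, we see that $A\bx$ weakly contains both of $\pm\bd_k$. By Lemma~\ref{count}, $S^+(A\bx)\geq k>S^-(\bx)$, a contradiction.
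\end{proof}

For the remaining theorems, we check that their assertions (2) merely restate the conclusion of Proposition~\ref{lift}.

\begin{lemma}\label{restate}
A matrix $A\in\R^{m\times n}$ satisfies VD$^-(\epsilon)$ (respectively, VD$^+(\epsilon)$) at every $\bx\neq\zero$ if and only if, for all $\bx\neq\zero$, $\sigma=\pm1$, and $k\leq\min\{m,n\}$,
\begin{equation}\label{L}
\begin{gathered}
A\bx\text{ contains (respectively, weakly contains) }\sigma\bd_k\\
\implies\quad\bx\text{ contains }\epsilon_{k-1}\epsilon_k\sigma\bd_k.
\end{gathered}
\end{equation}
Moreover, each of these two properties passes to submatrices.
\end{lemma}

\begin{proof}
We use Lemma~\ref{count} throughout. Assume \eqref{L}, and put $r:=S^-(\bx)<n$. If $r\geq m$, then VD$^\pm(\epsilon)$ holds trivially at $\bx$. Otherwise, take $k=r+1$. Since $\bx$ does not contain $-\lambda^-(\bx)\bd_k$, the vector $A\bx$ does not (weakly) contain $-\epsilon_r\epsilon_{r+1}\lambda^-(\bx)\bd_k$. This is exactly VD$^\pm(\epsilon)$ at $\bx$.

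Conversely, assume VD$^\pm(\epsilon)$ at $\bx$, and let $A\bx$ (weakly) contain $\sigma\bd_k$. If $S^-(\bx)\geq k$, then $\bx$ contains both of $\pm\bd_k$. Otherwise $S^\pm(A\bx)\leq S^-(\bx)\leq k-1<m$. This forces $A\bx\neq\zero$, $S^\pm(A\bx)=S^-(\bx)=k-1$, and $\lambda^\pm(A\bx)=\sigma$. Hence $\lambda^-(\bx)=\epsilon_{k-1}\epsilon_k\sigma$, which gives \eqref{L}.

Finally, \eqref{L} passes to $A[I,J]$, because $A[I,J]\bz$ is a subsequence of $A\bx$ when $\bx$ is the extension of $\bz$ by zeros outside $J$.
\end{proof}

Theorem~\ref{B} tests only contiguous submatrices, so we need the inductive step of the criterion of Fekete \cite{FP12} and Karlin \cite{K68}. Below, the conditions SSR$_0(\epsilon)$ and SR$_0(\epsilon)$ are empty.

\begin{lemma}\label{fekete}
Let $1\leq k\leq\min\{m,n\}$. If $A\in\R^{m\times n}$ is SSR$_{k-1}(\epsilon)$ and its contiguous $k\times k$ minors have sign $\epsilon_k$, then $A$ is SSR$_k(\epsilon)$.
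\end{lemma}

\begin{proof}
We may assume $k\geq2$. Let $C$ be a $k\times(k+1)$ submatrix of $A$, and let $c_j$ be its minor omitting column $j$. We claim that if $c_1$ and $c_{k+1}$ have sign $\epsilon_k$, then so does every $c_j$. The vector $\bz:=(c_1,-c_2,\ldots,(-1)^kc_{k+1})^T$ satisfies $C\bz=\zero$, so $C\bz$ weakly contains both of $\pm\bd_{k-1}$. By Proposition~\ref{lift}, $S^-(\bz)\geq k-1$. But $z_1z_{k+1}$ has sign $(-1)^k$, so $S^-(\bz)\equiv k\pmod 2$. Hence $S^-(\bz)=k$, which proves the claim.

Now consider a $k\times k$ submatrix $A[I,J]$, and use induction on its spread $(\max I-\min I)+(\max J-\min J)$. If it is not contiguous, then after transposing if necessary, $J$ omits an index $j$ with $\min J<j<\max J$. Deleting the first or the last column of $C:=A[I,J\cup\{j\}]$ gives a submatrix of smaller spread. So the claim applies to $C$, and $\det A[I,J]$ has sign $\epsilon_k$.
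\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition~\ref{lift}(b) and Lemma~\ref{restate} give $(1)\Rightarrow(2)$.

Assume (2). By Lemma~\ref{restate}, each $k\times k$ submatrix $B$ satisfies VD$^+(\epsilon)$ at every non-zero vector. As $S^+(\zero)=k$ in $\R^k$, the kernel of $B$ is trivial. Thus $\adj(B)\bv\neq\zero$, and (3) follows.

Assume (3), and suppose inductively that $A$ is SSR$_{k-1}(\epsilon)$. Let $B$ be a contiguous $k\times k$ submatrix and $\bx:=\adj(B)\bv$ its test vector. By Lemma~\ref{cramer},
\begin{equation}\label{test}
S^-(\bx)=k-1,\qquad\lambda^-(\bx)=\epsilon_{k-1},\qquad B\bx=(\det B)\bv.
\end{equation}
The inequality $S^+(B\bx)\leq k-1$ rules out $\det B=0$. Hence $S^+(B\bx)=k-1$, and
\[
\sgn\det B=\lambda^+(B\bx)=\epsilon_{k-1}\epsilon_k\lambda^-(\bx)=\epsilon_k.
\]
By Lemma~\ref{fekete}, $A$ is SSR$_k(\epsilon)$. This proves (1).
\end{proof}

\begin{rem}
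To obtain VD$^+(\epsilon)$ at $\bx$, we applied Proposition~\ref{lift} only with $k=S^-(\bx)+1$. So an $n\times n$ SSR$_{n-1}(\epsilon)$ matrix, whatever its determinant, satisfies VD$^+(\epsilon)$ at every non-zero $\bx$ with $S^-(\bx)\leq n-2$. This recovers the result of \cite[Section~2]{CY} on test vectors from non-alternating orthants.
\end{rem}

\subsection{The sign regular case}

Proposition~\ref{lift} already covers SR matrices of every rank, so no approximation is required.

\begin{proof}[Proof of Theorem \ref{C}]
Every matrix satisfies VD$^-(\epsilon)$ at $\zero$. Hence Proposition~\ref{lift}(a) and Lemma~\ref{restate} give $(1)\Rightarrow(2)\Rightarrow(3)$.

Assume (3), and suppose inductively that $A$ is SR$_{k-1}(\epsilon)$. Let $B$ be an invertible $k\times k$ submatrix and $\bx:=\adj(B)\bv$ its test vector. As all $\alpha_i>0$, Lemma~\ref{cramer} again gives \eqref{test}, and $S^-(B\bx)=k-1$. Therefore
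\[
\sgn\det B=\lambda^-(B\bx)=\epsilon_{k-1}\epsilon_k\lambda^-(\bx)=\epsilon_k.
\]
So $A$ is SR$_k(\epsilon)$, which proves (1).
\end{proof}

\end{document}
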